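\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\AD}{\mathbf{Ad}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\obs}{obs}
\DeclareMathOperator{\DD}{DD}
\DeclareMathOperator{\idn}{id}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\bas}{\mathrm{bas}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LK}{\mathfrak{K}}
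\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\inv}{^{-1}}
\newcommand{\half}{\tfrac12}
\newcommand{\btr}{\vartriangleright}
\newcommand{\hcoho}[2]{H^{#1,#2}_{\hor}(X\to Y)}

\begin{document}

\title{Non Abelian Gerbes over Proper Differentiable Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the horizontal cohomology of a $G$-gerbe over any proper differentiable stack, for any Lie group $G$. Laurent-Gengoux, Sti\'enon and Xu did this over manifolds, for connected $G$. We deduce that such a gerbe is locally linear, and that it has a connection if and only if the identity components of the isotropy groups act trivially on its band. This extends to non compact $G$ an existence theorem of Fernandes and M\u{a}rcu\c{t}. We also determine when there is a curving. Over an arbitrary stack we obtain a spectral sequence and a complete list of obstructions, and we show that the results for proper stacks fail in that generality.
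\end{abstract}

\tableofcontents

\section{Introduction}

Gerbes were introduced by Giraud \cite{Giraud} as the geometric objects behind non abelian cohomology in degree two. For $S^1$-gerbes over a manifold, connections and curvings were studied by Brylinski \cite{Bry} and Murray \cite{Murray}, and they always exist. The non abelian theory began with Breen and Messing \cite{BM}.

Laurent-Gengoux, Sti\'enon and Xu \cite{LSX} set up such a theory over differentiable stacks. They present a $G$-gerbe by an extension of Lie groupoids $X_1\to Y_1\toto M$ whose kernel $\K$ is a locally trivial bundle of groups with fiber $G$. To it they attach the horizontal cohomology groups $\hcoho{n}{l}$, which contain the obstructions to connections and curvings. Let $\HH^q$ be the bundle whose fiber at $m$ is the smooth cohomology $H^q(\K_m,\LK_m)$ of the group $\K_m$ with values in its Lie algebra. When $G$ is connected and the base stack is a manifold $N$, they prove \cite[Theorem 6.23]{LSX} that
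\begin{equation}\label{eq:LSX}
\hcoho{n}{l}\simeq\Omega^l(N,\HH^n).
\end{equation}
They conclude that a gerbe over a manifold always has a connection, and that a curving exists exactly when the band is flat.

Several existence theorems over stacks are known. Behrend and Xu \cite{BX} described the obstructions for $S^1$-gerbes, and Tu and Xu \cite{TX} constructed connections and curvings on $S^1$-gerbes over orbifolds. The vanishing theorem of Arias Abad and Crainic \cite{AC} gives connections on $S^1$-gerbes over all proper stacks. Fernandes and M\u{a}rcu\c{t} \cite{FM} proved that a connection exists whenever the \emph{total} groupoid $X$ is proper, a hypothesis which forces $G$ to be compact. Grad \cite{Grad} carried the obstruction class over to bundles of ideals, and Lau and M\u{a}rcu\c{t} \cite{LM} studied connections on groupoid fibrations.

In this paper we place no condition on $G$, and we ask only that the \emph{base} groupoid $Y$ be proper. This covers orbifolds and quotient stacks of compact Lie group actions. Our main result, Theorem~\ref{thm:main}, is the isomorphism
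\begin{equation}\label{eq:main}
\hcoho{n}{l}\simeq\bigoplus_{p=0}^{\min(n,l)}H^{p,l}(Y,\HH^{n-p}).
\end{equation}
Here $H^{p,l}(Y,E)$ is the $p$-th cohomology of the complex of $E$-valued $l$-forms on the nerve of $Y$. For a quotient stack it is given by a Koszul complex. Over an orbifold only the term $p=0$ remains, and over a manifold one recovers \eqref{eq:LSX}.

Over a proper stack a connection need not exist, but we show that its existence can be decided one point at a time. The table summarizes the situation for arbitrary $G$.
\begin{center}\small
\begin{tabular}{|c|c|p{5.4cm}|}
\hline
\textsc{Base stack}&\textsc{Horizontal cohomology}&\textsc{A connection exists}\\
\hline
orbifold&basic forms with values in $\HH^n$&always\\
\hline
proper&the direct sum \eqref{eq:main}&iff the identity components of the isotropy groups act trivially on the band\\
\hline
arbitrary&a spectral sequence&iff the band has a connection whose class in $H^{2,1}(Y,\HH^0)$ vanishes\\
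\hline
\end{tabular}
\end{center}
The necessity of the condition in the second row is elementary; compare \cite[Proposition 3.10]{LTX} and \cite[\S2.3]{FM}. The new point is its sufficiency. One would like the second row to hold over every stack. Examples~\ref{ex:heis} and~\ref{ex:etale} show that it does not.

The paper is arranged as follows.

Section~2 fixes the notation and proves two preliminary results, on restriction to transversals and on forms on the nerve of a proper groupoid.

Section~3 constructs the spectral sequence, an analogue of that of Hochschild and Serre \cite{HS}. We then prove \eqref{eq:main} by an argument of Leray--Hirsch type. As an application, every $G$-extension of a proper groupoid is locally an action groupoid of one of its isotropy groups.

Section~4 treats connections. Besides the criteria in the table, we prove that all $G$-gerbes over all stacks have connections if and only if $H^0(G,\mfg)=H^1(G,\mfg)=0$.

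Section~5 treats curvings. Over a proper stack, a flat connection on the band determines a de Rham class of degree three. It lifts to a connection with a curving if and only if this class comes from the orbit space.

\section{Groupoid extensions and horizontal forms}

\subsection{Conventions}

Manifolds are Hausdorff and second countable. The letter $G$ denotes a Lie group with Lie algebra $\mfg$. It may be non compact and may have infinitely many components.

We follow the conventions of \cite{LSX}. A product $x_1x_2$ of arrows is defined when $\bt(x_1)=\bs(x_2)$. The manifold of composable $n$-tuples of a groupoid $X$ is $X_n$, and the isotropy group at $m$ is $X(m)$. An \textbf{extension} $X_1\xrightarrow{\phi}Y_1\toto M$, or $X\to Y$ for short, is a morphism of Lie groupoids over the identity of $M$ such that $\phi$ is a surjective fibration. Its kernel $\K\to M$ is a bundle of groups, with Lie algebra bundle $\LK$. An arrow $x$ acts by conjugation, $\AD_x:\K_{\bt(x)}\to\K_{\bs(x)}$, with derivative $\Ad_x$. We speak of a \textbf{$G$-extension} if $\K$ is a locally trivial bundle of groups with fiber $G$.

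We need coefficients of possibly infinite rank. A \textbf{representation} of a Lie groupoid over $M$ will be a locally trivial vector bundle $E\to M$ with fiber $\R^I$, on which arrows act by continuous linear maps $E_{\bt(x)}\to E_{\bs(x)}$. Here $I$ is finite or countable, and $\R^I$ has the product topology. The transition maps and the action must carry smooth families of vectors to smooth families.

A point of $X_n$ is a string of arrows with vertices $m_0,\dots,m_n$. We identify the fibers of $E$ at these vertices by means of the action. The spaces $\Omega^l(X_n,E)$ then form a complex with differential $\partial=\sum_i(-1)^i\varepsilon_i^*$, where the face map $\varepsilon_i$ omits $m_i$. For $E=\LK$ we read values at the last vertex, so that $\partial$ is the operator $\partial^\btr$ of \cite{LSX}. For $\beta\in\Omega^l(M,\LK)$ and $\theta\in\Omega^1(X_1,\LK)$ we have
\[
\partial\beta=\bt^*\beta-\Ad_{x\inv}\bs^*\beta,\qquad
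\partial\theta(u,v)=\theta(v)-\theta(u\cdot v)+\Ad_{x_2\inv}\theta(u),
\]
where $u\in T_{x_1}X_1$ and $v\in T_{x_2}X_1$ are composable in the tangent groupoid.

A form on $X_n$ is \textbf{horizontal} if it is a section of $\phi^*\wedge^lT^*Y_n\otimes E$. These forms make up a subcomplex $\Omega^l_\hor(X_\bullet,E)$. For $E=\LK$ its cohomology is the \textbf{horizontal cohomology} $\hcoho{n}{l}$. If $E$ is a representation of $Y$, we put
\[
H^{p,l}(Y,E)=H^p\big(\Omega^l(Y_\bullet,E),\partial\big).
\]
The elements of $\Omega^l_\bas(M,E):=H^{0,l}(Y,E)$ are the \textbf{basic} forms.

For $\xi\in\LK_{\bt(x)}$ let $\xi^\btr_x=\frac{d}{d\tau}\big|_0\,x\exp(\tau\xi)$. A \textbf{connection} is a form $\alpha\in\Omega^1(X_1,\LK)$ with $\alpha(\xi^\btr)=\xi$ and $\partial\alpha=0$. Equivalently, $\ker\alpha$ is a horizontal distribution for $\phi$ which is a subgroupoid of $TX_1$ \cite[Theorem 4.12]{LSX}. On a $G$-extension every connection is complete, that is, horizontal lifts of paths exist for all time (\cite[Proposition 4.4]{LSX}, \cite[\S2.4]{FM}).

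A \textbf{kernel connection} is a connection on the extension $\K\to M\toto M$. Every $G$-extension has one: glue the left Maurer--Cartan forms of local trivializations with a partition of unity on $M$.

\subsection{Restriction to a transversal}

Morita invariance is known for differentiable cohomology \cite{Crainic} and for horizontal cohomology \cite[\S6.3]{LSX}; see also \cite{Brahic} for explicit transfer maps. We need a version at the level of cochains, with the coefficients above.

\begin{lem}\label{lem:nat}
Let $f,g:X'\to X$ be groupoid morphisms covering morphisms $Y'\to Y$. Let $e:M'\to X_1$ be a smooth map with $f(x)\,e(\bt x)=e(\bs x)\,g(x)$, and use $e$ to identify $f^*E$ with $g^*E$. Then $f^*$ and $g^*$ are chain homotopic on horizontal forms.
\end{lem}

\begin{proof}
The usual homotopy is $\sum_i(-1)^iP_i^*$, where
\[
P_i(x_1,\dots,x_n)=(fx_1,\dots,fx_i,e(m_i),gx_{i+1},\dots,gx_n).
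\]
Each $P_i$ covers a map $Y'_n\to Y_{n+1}$, so it preserves horizontal forms.
\end{proof}

Call an embedded submanifold $P\subset M$ a \textbf{transversal} if $\bs:\bt\inv(P)\to M$ is a surjective submersion.

\begin{lem}\label{lem:transv}
If $P$ is a transversal, the restriction map
\[
\iota^*:\Omega^l_\hor(X_\bullet,E)\to\Omega^l_\hor((X|_P)_\bullet,E)
\]
has a homotopy inverse $T$. If $X|_P\to Y|_P$ has a connection, so does $X\to Y$.
\end{lem}

\begin{proof}
Choose a locally finite open cover $(U_a)$ of $M$, a subordinate partition of unity $(\chi_a)$, and smooth maps $e_a:U_a\to X_1$ with $\bs(e_a(m))=m$ and $\bt(e_a(m))\in P$. Let $X[U]$ be the pullback of $X$ to $\coprod U_a$. It has a projection $\pi$ to $X$ and a morphism
\[
\rho:X[U]\to X|_P,\qquad(a,x,b)\mapsto e_a(\bs x)\inv\,x\,e_b(\bt x).
\]
The maps $e_a$ relate $\pi$ and $\iota\rho$ as in Lemma~\ref{lem:nat}. For a form $\zeta=(\zeta_{a_0\dots a_n})$ on $X[U]_n$ put
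\[
A\zeta=\sum\chi_{a_0}(m_0)\cdots\chi_{a_n}(m_n)\,\zeta_{a_0\dots a_n}.
\]
Since $\sum\chi_a=1$, the operator $A$ is a chain map and $A\pi^*=\idn$. Let $T=A\rho^*$. Then $T\iota^*=A(\iota\rho)^*$ is homotopic to $A\pi^*=\idn$. The same argument for the cover $(U_a\cap P)$ of $P$ shows that $\iota^*T$ is homotopic to the identity.

The formula for $T$ defines a chain map on all forms, and it preserves the condition $\alpha(\xi^\btr)=\xi$. Hence it sends connections to connections.
\end{proof}

Taking $X=Y$, we see that restriction to a transversal preserves $H^{p,l}(Y,E)$.

\subsection{Proper groupoids}

The groupoid $Y$ is \textbf{proper} if $(\bs,\bt):Y_1\to M\times M$ is a proper map. We use three standard facts about a proper groupoid.
\begin{itemize}
\item[(P1)] The orbit space $|Y|$ is paracompact and Hausdorff. Every cover of $M$ by saturated open sets has a subordinate smooth partition of unity which is constant on orbits \cite{PPT}.
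\item[(P2)] There is a smooth family of probability densities $\mu_m$ on the fibers $\bs\inv(m)\subset Y_1$, invariant under left translations, whose support is proper over $M$. It is the product of a Haar system and a cutoff function \cite{Crainic}.
\item[(P3)] Each $m\in M$ lies in a \textbf{slice}. This is a transversal $S$ of a saturated open set, with an isomorphism $Y|_S\simeq V\rtimes Y(m)$ taking $m$ to $0$, where $V$ is a linear representation of the compact group $Y(m)$ \cite{Zung,CS}.
\end{itemize}

For trivial coefficients, the first part of the next proposition goes back to Bott and Getzler \cite{Bott,Getzler}, and the second is in \cite{AC}.

\begin{prop}\label{prop:koszul}
Let $E$ be a representation of $Y$.
\begin{enumerate}
\item Suppose that $Y=M\rtimes H$ for a compact Lie group $H$ with Lie algebra $\mfh$. Then $H^{p,l}(Y,E)$ is the $p$-th cohomology of the Koszul complex
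\[
\big(S^\bullet\mfh^*\otimes\Omega^{l-\bullet}(M,E)\big)^H,
\]
whose differential is contraction with the fundamental vector fields.
\item If $Y$ is proper, then $H^{p,l}(Y,E)=0$ for $p>l$. If moreover the isotropy groups are finite, this holds for all $p>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $Y_p=(M\times H^{p+1})/H$, where $(m,h_0,\dots,h_p)$ represents the string with vertices $mh_i$ and arrows $h_{i-1}\inv h_i$. Trivialize $TH$ by right translations. The pullback of $TY_p$ to $M\times H^{p+1}$ then comes from the equivariant vector bundle
\[
L_p=(TM\oplus\mfh^{p+1})/\mfh
\]
on $M$. The bundles $L_p$ form a simplicial vector bundle whose normalized complex is $\mfh\to TM$, in degrees $1$ and $0$. Thus $\Omega^l(Y_\bullet,E)$ is the diagonal of the bicosimplicial vector space
\[
(a,p)\mapsto\Gamma\big(M\times H^{a+1},\wedge^lL_p^*\otimes E\big)^H.
\]
Integration over $h_0$ shows that the cohomology in the direction $a$ is concentrated in degree zero. By the Eilenberg--Zilber theorem, $H^{\bullet,l}(Y,E)$ is therefore the cohomology of $\Gamma(M,\wedge^lL_\bullet^*\otimes E)^H$.

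The dual shuffle map is a natural homotopy equivalence from the normalized complex of $(L_\bullet^*)^{\otimes l}$ to $(T^*M\to\mfh^*)^{\otimes l}$, and it commutes with the symmetric group. Tensor with $E$, take $H$-invariant sections, and pass to antisymmetric parts. The target becomes the Koszul complex.

(2) By (P3), Lemma~\ref{lem:transv} and (1), a cocycle $\zeta$ in the stated range has primitives $\zeta_i$ over the members of a saturated open cover. For a partition of unity $(\chi_i)$ as in (P1), multiplication by $\chi_i$ commutes with $\partial$. Hence $\zeta=\partial\sum\chi_i\zeta_i$.
\end{proof}

\section{Horizontal cohomology of $G$-gerbes}

Throughout this section $X\to Y$ is a $G$-extension. Properness enters only in Section~\ref{sec:proper}.

\subsection{A double complex}

Fix $l$. Let $Z_{p,q}$ be the manifold of tuples $(x_1,\dots,x_q;y_0,\dots,y_p)$, with $x_i\in X_1$ and $y_j\in Y_1$, such that
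\[
(\phi x_1,\dots,\phi x_q,y_0,\dots,y_p)\in Y_{q+p+1}.
\]
Call the vertices of this string $a_0,\dots,a_q,b_0,\dots,b_p$. Let $D^{p,q}$ be the space of $l$-forms on $Z_{p,q}$, with values in $\LK_{a_q}$, which are horizontal for the projection to $Y_{q+p+1}$. The alternating sums of the maps omitting one $a_i$, or one $b_j$, are commuting differentials
\[
\partial_a:D^{p,q}\to D^{p,q+1},\qquad\partial_b:D^{p,q}\to D^{p+1,q}.
\]

Write $C^q(\K_m,\LK_m)=C^\infty(\K_m^q,\LK_m)$. Let $\Omega^l(Y_p,C^q(\K,\LK))$ be the space of $l$-forms on $Y_p$ whose coefficients are smooth families of such cochains at the first vertex. Restriction to the submanifold where $y_0$ is a unit and all $x_i$ lie in $\K$ gives a chain map
\[
r:D^{p,\bullet}\to\Omega^l\big(Y_p,C^\bullet(\K,\LK)\big).
\]

\begin{lem}\label{lem:double}
\begin{enumerate}
\item The augmented rows $\Omega^l_\hor(X_q,\LK)\to D^{\bullet,q}$ are contractible. Hence $H^n(\Tot D)\simeq\hcoho{n}{l}$.
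\item For each $p$, the map $r$ is a homotopy equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A contraction is given by pullback along the extra degeneracy
\[
(x_1,\dots,x_q;y_0,\dots,y_{p-1})\mapsto(x_1,\dots,x_q;1,y_0,\dots,y_{p-1}).
\]
It covers a degeneracy of the nerve of $Y$, so it preserves horizontal forms.

(2) Both $X$ and $Y$ act on $Y_{p+1}$ by left multiplication on $y_0$. The column $D^{p,\bullet}$ is the horizontal complex of the extension $X\ltimes Y_{p+1}\to Y\ltimes Y_{p+1}$. The submanifold $\{y_0=1\}\simeq Y_p$ is a transversal, and the restriction of the extension to it is the pullback of $\K$ to $Y_p$. Now apply Lemma~\ref{lem:transv}.
\end{proof}

\subsection{The cohomology bundles of the kernel}

To use Lemma~\ref{lem:double} we must compute group cohomology in smooth families. The next lemma allows this even when $H^q(G,\mfg)$ has infinite dimension.

\begin{lem}\label{lem:split}
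Give $C^q(G,\mfg)=C^\infty(G^q,\mfg)$ its Fr\'echet topology. There are identifications $H^q(G,\mfg)\simeq\R^{I_q}$, with $I_q$ at most countable, and continuous linear maps
\[
j:H^q\to C^q,\qquad\varpi:C^q\to H^q,\qquad h:C^q\to C^{q-1},
\]
such that $\partial j=0$, $\varpi\partial=0$, $\varpi j=\idn$ and $\idn-j\varpi=\partial h+h\partial$.
\end{lem}

\begin{proof}
Call two complexes of Fr\'echet spaces equivalent if they are homotopy equivalent through continuous linear maps and homotopies. We must show that $C^\bullet(G,\mfg)$ is equivalent to a complex of spaces $\R^{I_q}$ with zero differential.

Let $G^0$ be the identity component and $L$ a maximal compact subgroup of $G^0$. By the van Est theorem, $C^\bullet(G^0,\mfg)$ is equivalent to the finite dimensional complex $\Omega^\bullet(G^0/L,\mfg)^{G^0}$. Indeed, both are the invariants of strong relatively injective resolutions of $\mfg$ (\cite{HM}, \cite[Chapter IX]{BW}). So $C^\bullet(G^0,\mfg)$ is equivalent to its cohomology, which has finite dimension.

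Now form the double complex $D$, with $l=0$, for the extension $G\to\Gamma=G/G^0$. All the maps and homotopies in Lemma~\ref{lem:double} are continuous. Thus the $q$-th row is equivalent to $C^q(G,\mfg)$, placed in degree zero. The $p$-th column is equivalent to the complex
\[
F^{p,\bullet}=\prod_{\Gamma^p}H^\bullet(G^0,\mfg)
\]
with zero differential. Apply the homological perturbation lemma \cite{Crainic2}, first to the rows and then to the columns. Since $D$ lies in the first quadrant, the formulas of that lemma are finite sums of compositions of continuous maps. We find that $C^\bullet(G,\mfg)$ is equivalent to $\Tot D$, and that $\Tot D$ is equivalent to a complex with terms $\bigoplus_{p+q=n}F^{p,q}$ and a continuous differential.

Each of these terms is a space $\R^J$ with $J$ at most countable. A continuous linear functional on $\R^J$ involves only finitely many coordinates. So this complex is the algebraic dual of a complex of vector spaces of at most countable dimension. The latter is homotopy equivalent to its homology. Transposing the maps and homotopies finishes the proof.
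\end{proof}

Let $\HH^q=\coprod_mH^q(\K_m,\LK_m)$. A local trivialization of $\K$ trivializes $\HH^q$. The maps $j,\varpi,h$ preserve smooth families, since $C^\infty(U\times G^q,\mfg)=C^\infty(U,C^q(G,\mfg))$. It follows that a family in $\HH^q$ is smooth if and only if it is locally the class of a smooth family of cocycles. Conjugation makes $\HH^q$ a representation of $X$. Inner automorphisms act trivially by Lemma~\ref{lem:nat}, so $\HH^q$ is a representation of $Y$. It depends only on the action of $Y$ on $\K$ by outer isomorphisms, that is, on the band. Using $j,\varpi,h$ and a partition of unity on $Y_p$, we obtain
\begin{equation}\label{eq:families}
H^q\big(\Omega^l(Y_p,C^\bullet(\K,\LK))\big)=\Omega^l(Y_p,\HH^q).
\end{equation}
In particular, restriction to the kernel defines a map $i^*:\hcoho{n}{l}\to\Omega^l(M,\HH^n)$.

\begin{thm}\label{thm:ss}
For every $G$-extension and every $l$, there is a first quadrant spectral sequence
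\[
E_2^{p,q}=H^{p,l}(Y,\HH^q)\ \Longrightarrow\ \hcoho{p+q}{l},
\]
whose edge map to $E_2^{0,n}=\Omega^l_\bas(M,\HH^n)$ is $i^*$.
\end{thm}

\begin{proof}
Filter $\Tot D$ by $p$. By Lemma~\ref{lem:double} and \eqref{eq:families}, the map $r$ identifies $E_1^{p,q}$ with $\Omega^l(Y_p,\HH^q)$, and the edge map with $i^*$. It remains to check that $d_1=\partial$.

The faces omitting $b_j$ with $j\geq1$ commute with $r$. The face omitting $b_0$ is
\[
(k_1,\dots,k_q;1,y_1,\dots,y_{p+1})\mapsto(k_1,\dots,k_q;y_1,\dots,y_{p+1}).
\]
Locally on $Y_{p+1}$, lift $y_1$ smoothly to $e\in X_1$. By Lemma~\ref{lem:nat}, this face has the same effect in cohomology as the map with value
\[
(e\inv k_1e,\dots,e\inv k_qe;1,y_2,\dots,y_{p+1}),
\]
the coefficients being identified by $\Ad_e$. That effect is $\varepsilon_0^*$ followed by the action of $y_1$ on $\HH^q$, as required.
\end{proof}

\subsection{Gerbes over proper stacks}\label{sec:proper}

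We can now state the main result.

\begin{thm}\label{thm:main}
Let $G$ be any Lie group and $X\to Y$ a $G$-extension of a proper Lie groupoid. For all $n$ and $l$ there is an isomorphism
\[
\hcoho{n}{l}\simeq\bigoplus_{p=0}^{\min(n,l)}H^{p,l}(Y,\HH^{n-p}),
\]
under which $i^*$ is the projection onto the summand $\Omega^l_\bas(M,\HH^n)$.
\end{thm}

The proof rests on the following lemma, which extends all the cohomology classes of the fibers of $\K$ to $X$ at once.

\begin{lem}\label{lem:sigma}
Let $Y$ be proper. For each $q$ there is a $q$-cochain $\sigma$ on $X$ with values in the linear maps $\HH^q\to\LK$ such that
\begin{enumerate}
\item $\sigma$ carries smooth families to smooth families;
\item $\partial\sigma=0$;
\item for $c\in\HH^q_m$, the restriction of $\sigma(\cdot)c$ to $\K_m^q$ is a cocycle of class $c$.
\end{enumerate}
\end{lem}

\begin{proof}
Glue the maps $j$ of local trivializations with a partition of unity on $M$. This gives linear maps $j_m:\HH^q_m\to C^q(\K_m,\LK_m)$ which choose cocycle representatives and preserve smooth families.

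Consider the column $p=0$ of $D$ for $l=0$. It is the complex of $\LK$-valued cochains on $X\ltimes Y_1$, and the orbits of this groupoid are the sets $\bt\inv(m)\subset Y_1$. Let $T$ be the homotopy inverse of $r$ given by Lemma~\ref{lem:transv}. Its formula, and those of the homotopies, operate on each orbit separately. So for $c\in\HH^q_m$ we get a cocycle $Tj_mc$ on $X\ltimes\bt\inv(m)$, which depends smoothly on $m$ and $c$. Its restriction to the isotropy group $\K_m$ of the object $1_m$ has class $c$. By Lemma~\ref{lem:nat}, its restriction to the isotropy group $\K_{\bs(y)}$ of any object $y$ has class $y\cdot c$.

For a string $(x_1,\dots,x_q)$ with last vertex $m$ and for $c\in\HH^q_m$, use (P2) to define
\[
\sigma(x_1,\dots,x_q)c=\int_{\bs\inv(m)}\big(Tj_{\bt(y)}(y\inv\cdot c)\big)(x_1,\dots,x_q;y)\,d\mu_m(y).
\]
The integrand is smooth and the support of $\mu$ is proper over $M$, which gives (1).

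In the last term of $\partial\sigma(x_1,\dots,x_{q+1})c$, substitute $\phi(x_{q+1})y$ for the variable of integration. By left invariance of $\mu$, the whole expression becomes the integral of
\[
\big(\partial_aTj_{\bt(y)}(y\inv\cdot c)\big)(x_1,\dots,x_{q+1};y),
\]
which is zero. This gives (2).

For each fixed $y$, the restriction of the integrand to $\K_m^q$ is a cocycle of class $y\cdot y\inv\cdot c=c$. The map $\varpi$ is continuous and linear, so it commutes with the integral. Since $\mu_m$ has total mass one, (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\zeta\in\Omega^l(Y_p,\HH^q)$, with values read at the first vertex, define $\Phi\zeta\in D^{p,q}$ by
\[
(\Phi\zeta)(x_1,\dots,x_q;y_0,\dots,y_p)=\sigma(x_1,\dots,x_q)\big(y_0\cdot\zeta(y_1,\dots,y_p)\big).
\]
Here $\zeta$ is pulled back along the projection $Z_{p,q}\to Y_p$. We have $\partial_b\Phi=\Phi\partial$ by inspection, and $\partial_a\Phi=0$ because $\partial\sigma=0$. So $\Phi$ is a morphism of first quadrant double complexes, if its source is given the zero differential in the direction $q$.

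By Lemma~\ref{lem:sigma}(3), the class of $r\Phi\zeta$ under \eqref{eq:families} is $\zeta$. Hence $\Phi$ is an isomorphism on the cohomology of each column, and therefore on total cohomology. With Lemma~\ref{lem:double}(1) this gives
\[
\hcoho{n}{l}\simeq\bigoplus_{p+q=n}H^{p,l}(Y,\HH^q).
\]
The terms with $p>l$ vanish by Proposition~\ref{prop:koszul}. Finally, $i^*$ is the projection of $\Tot D$ onto the column $p=0$ followed by $r$, which proves the last assertion.
\end{proof}

Proposition~\ref{prop:koszul} makes the answer explicit in two cases.

\begin{cor}
\begin{enumerate}
\item If $Y$ is proper with finite isotropy groups, then
\[
i^*:\hcoho{n}{l}\to\Omega^l_\bas(M,\HH^n)
\]
is an isomorphism.
\item If $Y=M\rtimes H$ with $H$ compact, then
\[
\hcoho{n}{l}\simeq\bigoplus_{p=0}^{\min(n,l)}H^p\Big(\big(S^\bullet\mfh^*\otimes\Omega^{l-\bullet}(M,\HH^{n-p})\big)^H\Big).
\]
\end{enumerate}
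\end{cor}

For a \v{C}ech groupoid and connected $G$, the first part is \eqref{eq:LSX}.

\subsection{Linearization}

Unless $G$ is compact, the groupoid $X$ is not proper, so the linearization theorem (P3) does not apply to it. Its conclusion holds nevertheless. We use a rescaling argument like that of \cite{CS}, with Theorem~\ref{thm:main} in place of the vanishing of cohomology.

\begin{thm}\label{thm:lin}
Let $X\to Y$ be a $G$-extension of a proper Lie groupoid. Let $S$ be a slice through $m$, with $Y|_S\simeq V\rtimes Y(m)$. Then $X|_S\to Y|_S$ is isomorphic to the extension
\[
V\rtimes X(m)\to V\rtimes Y(m),
\]
where $X(m)$ acts on $V$ through $Y(m)$.
\end{thm}

\begin{proof}
Let $Y'=(V\rtimes Y(m))\times\R$, a proper groupoid over $V\times\R$. Let $X'\to Y'$ be the pullback of $X|_S$ along the morphism $(v,h,\tau)\mapsto(\tau v,h)$. It is a $G$-extension, with kernel $\K'$ say. Its fiber at $\tau=1$ is $X|_S$ and its fiber at $\tau=0$ is $V\rtimes X(m)$. It suffices to lift $\partial/\partial\tau$ to a complete multiplicative vector field $W$ on $X'_1$, for the flow of $W$ at time one is then the desired isomorphism.

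\fbox{Step 1} Choose any $\theta\in\Omega^1(X'_1,\LK')$ with $\theta(\xi^\btr)=\xi$. The form $\partial\theta$ is horizontal \cite[Proposition 6.3]{LSX}. Contracting it with the vector field $\partial/\partial\tau$ of $Y'_2$, we obtain a cocycle $c\in\Omega^0(X'_2,\LK')$.

If $\alpha^{\K}$ is a kernel connection, then $\theta|_{\K'}-\alpha^\K$ is a horizontal primitive of the restriction of $\partial\theta$ to $\K'$. Hence $i^*[c]=0$. For $l=0$ the map $i^*$ is injective by Theorem~\ref{thm:main}, so $c=\partial b$ for some $b$.

Replace $\theta$ by $\theta-b\,d\tau$, so that $c=0$. Let $W$ be the lift of $\partial/\partial\tau$ with $\theta(W)=0$. For composable $x,x'$, the vector $W_x\cdot W_{x'}$ lifts $\partial/\partial\tau$, and
\[
\theta(W_x\cdot W_{x'})=-\partial\theta(W_x,W_{x'})=-c(x,x')=0.
\]
So $W_x\cdot W_{x'}=W_{xx'}$, that is, $W$ is multiplicative.

\fbox{Step 2} Over each line $\{v\}\times\R$, the field $W$ defines a connection on the locally trivial group bundle $\K'$. So its integral curves in $\K'$ exist for all time.

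Now fix an arrow $y$ of $V\rtimes Y(m)$ and a time $\tau_0$. Choose one integral curve $x(\tau)$ over $(y,\tau)$, defined on an open interval $J$ around $\tau_0$. The curves $x(\tau)k(\tau)$, with $k$ an integral curve in $\K'$, are integral curves defined on $J$. They pass through every point over $\{y\}\times J$. So no integral curve over $y$ can cease to exist at $\tau_0$, and $W$ is complete.
\end{proof}

\section{Existence of connections}

We first compare connections on a gerbe with connections on its band, over any stack. We then specialize to proper stacks. From now on we write $\ZZ=\HH^0$. This is the subbundle of $\LK$ fixed by $\K$, that is, the bundle of Lie algebras of the centers of the groups $\K_m$.

\subsection{Connections on the band}

Call two kernel connections \textbf{inner equivalent} if they differ by the form $\partial\beta=\beta-\Ad_{k\inv}\beta$ on $\K$, for some $\beta\in\Omega^1(M,\LK)$. The difference of any two kernel connections is a horizontal cocycle on $\K$. By \eqref{eq:families}, they are inner equivalent if and only if its class in $\Omega^1(M,\HH^1)$ is zero.

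\begin{defn}
A \textbf{connection on the band} is an inner equivalence class $\lambda=[\alpha^\K]$ of kernel connections with the following property. For every local section $e:U\to X_1$ of $\phi$, the isomorphism $\AD_e:\bt^*\K\to\bs^*\K$ of group bundles over $U$ pulls $\bs^*\alpha^\K$ back to a connection inner equivalent to $\bt^*\alpha^\K$.
\end{defn}

\begin{rmk}
In \cite[\S5]{LSX}, $\Out(G)$ is taken to be a Lie group with Lie algebra $H^1(G,\mfg)$. In that case kernel connections are the principal connections on $\Iso(\K,G)$, and their classes are the principal connections on the band $\Out(\K,G)$. The property above is then invariance under $Y$. Our wording makes sense for every $G$.
\end{rmk}

\begin{thm}\label{thm:lift}
Let $X\to Y$ be any $G$-extension.
\begin{enumerate}
\item Every connection $\alpha$ induces a connection $[\alpha|_\K]$ on the band.
\item A connection $\lambda$ on the band determines a class $\obs(\lambda)\in H^{2,1}(Y,\ZZ)$. This class vanishes if and only if $\lambda$ is induced by a connection.
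\item The connections inducing the same $\lambda$ as $\alpha$ are the forms $\alpha+\partial\beta+\phi^*a$, where $\beta\in\Omega^1(M,\LK)$, $a\in\Omega^1(Y_1,\ZZ)$ and $\partial a=0$.
\end{enumerate}
\end{thm}

We need a descent lemma. Regard an $l$-form on $X_n$ as a function of $n$ composable arrows of the groupoid $TX_1\oplus\dots\oplus TX_1$, with $l$ summands. The letters $u,v$ denote such arrows. The letter $\kappa$ denotes one which is tangent to $\K$, with base point $k$. The arrows $\kappa$ form the kernel of the projection to $TY_1\oplus\dots\oplus TY_1$. In particular every product $u\kappa$ can be written $\kappa'u$.

\begin{lem}\label{lem:descent}
In each of the following cases, the $\LK$-valued form $c$ is the pullback by $\phi$ of a $\ZZ$-valued form.
\begin{enumerate}
\item $c$ is a form on $X_1$ with $c(\kappa u)=c(u)$ and $c(u\kappa)=\Ad_{k\inv}c(u)$. This holds if $\partial c=0$ and $c|_\K=0$.
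\item $c$ is a form on $X_2$ with $\partial c=0$ and $c(\kappa,u)=c(u,\kappa)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the first identity says that $c(u)$ depends only on the image of $u$ under $\phi$. The second then says that $c(u)$ is fixed by $\K$. In (2), the equation $\partial c=0$ with $\kappa$ in each of the three positions gives
\[
c(\kappa u,v)=c(u,v),\qquad c(u\kappa,v)=c(u,\kappa v),\qquad c(u,v\kappa)=\Ad_{k\inv}c(u,v).
\]
By the first two identities, $c(u,v)$ depends only on the images of $u$ and $v$. By the third, it is fixed by $\K$. In both cases local sections of $\phi$ show that the descended form is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Fix a kernel connection $\alpha^\K$. Say that $\theta\in\Omega^1(X_1,\LK)$ is \emph{adapted} if
\begin{equation}\label{eq:adapted}
\theta(u\kappa)=\Ad_{k\inv}\theta(u)+\alpha^\K(\kappa),\qquad
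\theta(\kappa u)=\Ad_{x\inv}\alpha^\K(\kappa)+\theta(u),
\end{equation}
where $x$ is the base point of $u$. The first equation implies $\theta(\xi^\btr)=\xi$.

Let $e:U\to X_1$ be a local section of $\phi$, and write the points of $\phi\inv(U)$ as $e(y)k$. The solutions of the first equation over $U$ are the forms $\Ad_{k\inv}\gamma+\alpha^\K$, where $\gamma=e^*\theta\in\Omega^1(U,\bt^*\LK)$ is arbitrary. Given the first equation, it is enough to check the second for $u$ tangent to the image of $e$. Since $\AD_e(k)\,e=e\,k$, it becomes
\begin{equation}\label{eq:local}
\gamma-\Ad_{k\inv}\gamma=\bt^*\alpha^\K-\AD_e^*\bs^*\alpha^\K.
\end{equation}
The conditions \eqref{eq:adapted} are preserved by partitions of unity on $Y_1$. So an adapted form exists if and only if $[\alpha^\K]$ is a connection on the band. A connection $\alpha$ is adapted to $\alpha|_\K$, and (1) follows.

For (2), let $\lambda=[\alpha^\K]$ and let $\theta$ be adapted. Let $\theta_0$ be the restriction of $\theta$ to the units. Taking $u$ to be a unit in \eqref{eq:adapted}, we see that $\theta_0$ is $\ZZ$-valued and that $\theta|_\K=\alpha^\K+\theta_0$. The form $\theta-\bt^*\theta_0$ is still adapted, so we may assume $\theta|_\K=\alpha^\K$. Then \eqref{eq:adapted} says that $\partial\theta$ satisfies Lemma~\ref{lem:descent}(2). Thus $\partial\theta=\phi^*c$ for a cocycle $c\in\Omega^1(Y_2,\ZZ)$, and we put $\obs(\lambda)=[c]$.

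By Lemma~\ref{lem:descent}(1), another choice of $\theta$ differs from this one by $\phi^*b$ with $b\in\Omega^1(Y_1,\ZZ)$. This changes $c$ by $\partial b$. If $\alpha^\K$ is changed by $\partial\beta$, we may change $\theta$ by $\partial\beta$, which leaves $c$ as it is. So $\obs(\lambda)$ is well defined, and it vanishes if $\lambda$ is induced by a connection.

Conversely, suppose that $c=\partial b$. Then $\theta-\phi^*b$ is a connection. The restriction of $b$ to the units equals that of $c$, which is zero. So this connection restricts to $\alpha^\K$.

For (3), suppose that $\alpha'$ and $\alpha$ induce $\lambda$. For a suitable $\beta$, the cocycle $\alpha'-\alpha-\partial\beta$ vanishes on $\K$, and Lemma~\ref{lem:descent}(1) applies. The converse holds because a cocycle $a$ on $Y_1$ vanishes on the units.
\end{proof}

\subsection{Extensions of Lie groups}

The first assertion of the next lemma is well known; see for instance \cite{FM}.

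\begin{lem}\label{lem:group}
Let $1\to G\to N\xrightarrow{\phi}H\to1$ be an extension of Lie groups, with Lie algebras $\mfg,\mathfrak n,\mfh$.
\begin{enumerate}
\item It has a connection if and only if $\mfg$ has an $\Ad(N)$-invariant complement $\mathfrak l$ in $\mathfrak n$. Such a complement is fixed pointwise by $\Ad(G)$.
\item If it has a connection, then every element of $\phi\inv(H^0)$ acts on $G$ by an inner automorphism. The converse holds if $H$ is compact.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A horizontal distribution which is a subgroup of $TN$ contains the zero section, so it is invariant under left and right translations. Conversely, a bi-invariant distribution is a subgroup. Such distributions correspond to invariant complements. For $g\in G$ and $\xi\in\mathfrak l$ we have $\Ad_g\xi-\xi\in\mathfrak l\cap\mfg=0$.

(2) Let $C$ be the centralizer of $G$ in $N$, a closed normal subgroup with Lie algebra $\mathfrak c$. The condition on inner automorphisms means that $\phi(C)\supset H^0$. Since $C$ is second countable, this is equivalent to the surjectivity of $\mathfrak c\to\mfh$. If $\mathfrak l$ exists, then $\mathfrak l\subset\mathfrak c$, and this map is onto.

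Conversely, suppose that it is onto and that $H$ is compact. The action of $N$ on $\mathfrak c$ factors through $H$. So $\mathfrak c\cap\mfg$ has an invariant complement in $\mathfrak c$, and we take this for $\mathfrak l$.
\end{proof}

\begin{cor}
Every $G$-gerbe over every differentiable stack has a connection if and only if $H^0(G,\mfg)=H^1(G,\mfg)=0$.
\end{cor}

\begin{proof}
\fbox{$\Leftarrow$} Since $H^1(G,\mfg)=0$, any two connections on a locally trivial group bundle with fiber $G$ are inner equivalent. So the band has a connection. Since $\ZZ=0$, it lifts by Theorem~\ref{thm:lift}.

\fbox{$\Rightarrow$} Suppose that $0\neq\xi\in H^0(G,\mfg)$. Give $N=\R^2\times G$ the product
\[
(a,g)(a',g')=\big(a+a',\,gg'\exp(a_1a_2'\xi)\big).
\]
An invariant complement of $\mfg$ would be an ideal spanned by $e_1+\xi_1$ and $e_2+\xi_2$, with $\xi_1,\xi_2\in H^0(G,\mfg)$. The bracket of these two vectors is $\xi$, which is impossible.

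Now let $z:G\to\mfg$ be a cocycle which is not a coboundary. The vector field $g\mapsto z(g)^\btr$ is multiplicative. It is complete, since together with $\partial/\partial\tau$ it defines a connection on $\R\times G\to\R$. Its flow consists of automorphisms and defines $N=G\rtimes\R$. The generator $e$ of $\R$ satisfies $\Ad_{g\inv}e=e+z(g)$. So $e+\xi$ is fixed by $G$ only if $z=\partial\xi$, and there is no invariant complement.
\end{proof}

The sufficiency is close to known results for kernels with semisimple fiber; see \cite{FM,Grad}.

\subsection{Connections over proper stacks}

\begin{thm}\label{thm:conn}
Let $G$ be any Lie group and $X\to Y$ a $G$-extension of a proper Lie groupoid. The following are equivalent.
\begin{enumerate}
\item The extension has a connection.
\item The band has a connection.
\item For every $m\in M$, the extension of Lie groups $X(m)\to Y(m)$ has a connection.
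\item For every $m\in M$, the outer action $Y(m)\to\Out(\K_m)$ is trivial on the identity component of $Y(m)$.
\end{enumerate}
Moreover, every connection on the band is induced by a connection on the extension.
\end{thm}

\begin{proof}
\fbox{1$\Leftrightarrow$2} By Proposition~\ref{prop:koszul}, $H^{2,1}(Y,\ZZ)=0$. So this equivalence and the last assertion follow from Theorem~\ref{thm:lift}.

\fbox{3$\Leftrightarrow$4} This is Lemma~\ref{lem:group}(2), as $Y(m)$ is compact.

\fbox{1$\Rightarrow$3} Restrict the connection form to $X(m)$.

\fbox{3$\Rightarrow$1} Let $S$ be a slice through $m$. By Theorem~\ref{thm:lin} there is a groupoid morphism $X|_S\simeq V\rtimes X(m)\to X(m)$ which is an isomorphism on each fiber of the kernel. The pullback of a connection on $X(m)$ is a connection on $X|_S$. By Lemma~\ref{lem:transv}, there is then a connection over the saturation of $S$.

We thus have connections $\alpha_i$ over the members of a saturated open cover of $M$. If $(\chi_i)$ is a partition of unity as in (P1), then $\sum\chi_i\alpha_i$ is a connection on $X$.
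\end{proof}

\begin{cor}
Every $G$-gerbe over an orbifold has a connection. If $H^1(G,\mfg)=0$, then so does every $G$-gerbe over a proper stack.
\end{cor}

For compact $G$ we have $H^1(G,\mfg)=0$, and we recover the existence theorem of \cite{FM} for $G$-extensions. That paper also treats bundles of ideals which do not come from extensions; these are not considered here.

\begin{rmk}
An extension with a connection has a locally trivial kernel \cite[Proposition 4.7]{LSX}, so it is a $G$-extension over each component of $|Y|$. Hence an arbitrary extension of a proper groupoid has a connection if and only if its kernel is a locally trivial bundle of groups and condition (4) holds. Condition (4) can fail, as it does for $\R^2\rtimes SO(2)\to SO(2)$.
\end{rmk}

The next two examples show that properness cannot be dropped.

\begin{example}\label{ex:heis}
Let $X$ be the Heisenberg group, viewed as a central extension of $Y=\R^2$ by $G=\R$. Conditions (2) and (4) of Theorem~\ref{thm:conn} hold. Conditions (1) and (3) fail, since the center has no complementary ideal.

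Moreover $\hcoho{1}{0}=\Hom(X,\R)$ has dimension two, while $E_2^{0,1}$ and $E_2^{1,0}$ have dimensions one and two. So the spectral sequence does not degenerate. For the trivial extension $\R^3\to\R^2$ the same group has dimension three. Thus the horizontal cohomology is not determined by the band.
\end{example}

\begin{example}\label{ex:etale}
Let $Y=\R\times\Z^2$, a bundle of discrete groups over $\R$. Let $X=\R\times\Z^2\times S^1$, with product
\[
(\tau,n,w)(\tau,n',w')=(\tau,\,n+n',\,ww'e^{i\tau n_1n_2'}).
\]
Conditions (2), (3) and (4) hold. Parallel transport for a connection would give a group isomorphism $X(0)\simeq X(1)$. But $X(0)$ is abelian and $X(1)$ is not, so (1) fails.
\end{example}

\section{Existence of curvings}

\subsection{The Dixmier--Douady class of a flat band}

We recall some formulas from \cite[\S\S4.5, 4.6, 6.7]{LSX}. A connection $\alpha$ induces a connection on the Lie algebra bundle $\LK$, given by
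\[
\nabla\xi=\tfrac{d}{d\tau}\big|_0(\exp\tau\xi)^*\alpha.
\]
Let $R$ be its curvature. The \textbf{curvature} of $\alpha$ is $\omega=d^\nabla\alpha+\half[\alpha,\alpha]$. For a $\LK$-valued form $\gamma$ on $M$, write $\gamma_t=\bt^*\gamma$ and $\gamma_s=\Ad_{x\inv}\bs^*\gamma$, so that $\partial\gamma=\gamma_t-\gamma_s$. Then $\omega$ is horizontal, and
\begin{gather}
\partial\omega=0,\qquad d^\nabla\omega+[\alpha,\omega]=\bt^*R\wedge\alpha,\label{eq:bianchi}\\
d^\nabla\partial\gamma=\partial d^\nabla\gamma+[\alpha,\gamma_s].\label{eq:commute}
\end{gather}
A \textbf{curving} is a form $B\in\Omega^2(M,\LK)$ with $\partial B=\omega$, and its \textbf{3-curvature} is $d^\nabla B$. If $\partial B=\omega$ holds merely on $\K$, then $R=-\ad_B$.

The connection $\nabla$ preserves $\ZZ$, because parallel transport in $\K$ consists of group isomorphisms. Let $D$ be the resulting exterior covariant derivative on $\Omega^\bullet(Y_p,\ZZ)$. By \eqref{eq:commute}, the action of $Y$ on $\ZZ$ is parallel. Hence $D$ commutes with $\partial$.

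Deformation formulas like the next one also appear in \cite{Grad}.

\begin{lem}\label{lem:vary}
Let $\alpha'=\alpha+\partial\beta+\phi^*a$ be as in Theorem~\ref{thm:lift}(3). Then
\[
\nabla'=\nabla-\ad_\beta,\qquad\omega'=\omega+\partial\big(d^\nabla\beta-\half[\beta,\beta]\big)+\phi^*Da.
\]
\end{lem}

\begin{proof}
The first formula follows by differentiating $\beta-\Ad_{k\inv}\beta$ at $k=1$. It gives
\[
\omega'=d^\nabla\alpha'-[\beta_t,\alpha']+\half[\alpha',\alpha'].
\]
The central term $\phi^*a$ contributes $\phi^*Da$, so we may assume $a=0$. By \eqref{eq:commute}, and since the bracket of 1-forms is symmetric,
\begin{align*}
d^\nabla\alpha'&=d^\nabla\alpha+\partial d^\nabla\beta+[\alpha,\beta_s],\\
\half[\alpha',\alpha']-[\beta_t,\alpha']&=\half[\alpha-\beta_s,\alpha-\beta_s]-\half[\beta_t,\beta_t].
\end{align*}
Adding these two lines gives the result.
\end{proof}

Call a connection $\lambda=[\alpha^\K]$ on the band \textbf{flat} if the curvature of $\alpha^\K$ equals $\partial B$ on $\K$ for some $B\in\Omega^2(M,\LK)$. By Lemma~\ref{lem:vary}, applied to $\K$, neither this condition nor $D$ depends on the representative. This agrees with flatness of the band in \cite[\S5.3]{LSX}. A connection with a curving clearly induces a flat $\lambda$.

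If $\lambda$ is flat, then $R=-\ad_B$ vanishes on $\ZZ$, so $D^2=0$. We write $H^\bullet_\dR(Y,\ZZ)$ for the cohomology of $\bigoplus_{p,l}\Omega^l(Y_p,\ZZ)$ with the differential $\delta=\partial+(-1)^pD$.

\begin{prop}\label{prop:DD}
Let $\alpha$ be a connection on a $G$-extension which induces a flat $\lambda$. Choose $B$ with $\omega=\partial B$ on $\K$, and put $\Omega=d^\nabla B$.
\begin{enumerate}
\item We have $\omega-\partial B=\phi^*\eta$ with $\eta\in\Omega^2(Y_1,\ZZ)$. The form $\Omega$ is $\ZZ$-valued, and $\delta(\Omega-\eta)=0$.
\item The pairs obtained from all choices of $(\alpha,B)$ for the same $\lambda$ are exactly
\[
\eta'=\eta+Da-\partial b,\qquad\Omega'=\Omega+Db,
\]
where $a\in\Omega^1(Y_1,\ZZ)$, $\partial a=0$ and $b\in\Omega^2(M,\ZZ)$.
\end{enumerate}
In particular, the class $\DD(\lambda)=[\Omega-\eta]\in H^3_\dR(Y,\ZZ)$ depends only on the extension and on $\lambda$.
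\end{prop}

\begin{proof}
(1) The cocycle $\omega-\partial B$ vanishes on $\K$. By Lemma~\ref{lem:descent} it equals $\phi^*\eta$, with $\partial\eta=0$. Since $R=-\ad_B$ and $\eta$ is central, \eqref{eq:bianchi} gives
\[
d^\nabla\omega=[\alpha,B_t]-[\alpha,\partial B]=[\alpha,B_s].
\]
Subtracting \eqref{eq:commute} for $\gamma=B$, we get $\phi^*D\eta=-\partial\Omega$. The left side vanishes on $\K$, because $\eta$ vanishes on the units. So $\Omega$ is $\ZZ$-valued, and $D\eta+\partial\Omega=0$. Finally, $D\Omega=R\wedge B=-[B,B]=0$, as $B$ has even degree. Together these say that $\delta(\Omega-\eta)=0$.

(2) By Theorem~\ref{thm:lift}(3) and Lemma~\ref{lem:vary}, the possible choices are
\[
\alpha'=\alpha+\partial\beta+\phi^*a,\qquad B'=B+d^\nabla\beta-\half[\beta,\beta]+b,
\]
with $a$ and $b$ as stated. The formula for $\eta'$ follows at once. For $\Omega'$ we compute
\[
\Omega'-\Omega-Db=-[B,\beta]-[\beta,B]-[d^\nabla\beta,\beta]-[\beta,d^\nabla\beta]+\half[\beta,[\beta,\beta]].
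\]
This vanishes by graded antisymmetry and the Jacobi identity. Thus $\Omega'-\eta'=\Omega-\eta+\delta(a+b)$.
\end{proof}

For $S^1$-central extensions, $\DD(\lambda)$ is, up to normalization, the de Rham Dixmier--Douady class of \cite{BX}.

Part (2) completes the list of obstructions over an arbitrary stack. A connection $\lambda$ on the band is induced by a connection with a curving if and only if three conditions hold: $\lambda$ is flat, $\obs(\lambda)=0$, and $[\eta]$ lies in the image of $D:H^{1,1}(Y,\ZZ)\to H^{1,2}(Y,\ZZ)$.

\subsection{Curvings over proper stacks}

Let $Y$ be proper and let $\lambda$ be a flat connection on the band. By Theorem~\ref{thm:conn}, $\lambda$ is induced by a connection, so $\DD(\lambda)$ is defined. Identify the open sets of $|Y|$ with the saturated open sets of $M$. Let $\mathcal R^j$ be the sheaf on $|Y|$ associated to $U\mapsto H^j_\dR(Y|_U,\ZZ)$. For trivial coefficients, the statement about basic forms in the next lemma is in \cite{PPT}.

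\begin{lem}\label{lem:leray}
The stalk of $\mathcal R^2$ at the orbit of $m$ is $\Hom_{Y(m)}(\mathfrak y(m),\ZZ_m)$, where $\mathfrak y(m)$ is the Lie algebra of $Y(m)$. The complex $(\Omega^\bullet_\bas(M,\ZZ),D)$ computes $H^\bullet(|Y|,\mathcal R^0)$. There is an exact sequence
\[
H^3\big(\Omega^\bullet_\bas(M,\ZZ)\big)\to H^3_\dR(Y,\ZZ)\to H^1(|Y|,\mathcal R^2),
\]
whose first map is induced by the inclusion of basic forms.
\end{lem}

\begin{proof}
Let $H=Y(m)$. The saturations of invariant balls $O$ in a slice form a basis of neighborhoods of the orbit of $m$. Restriction to $O\rtimes H$ commutes with $D$ and preserves every $H^{p,l}$, by Lemma~\ref{lem:transv}. So it preserves both the basic complex and $H_\dR$.

Trivialize $\ZZ$ over $O$ by parallel sections. The action is parallel, so that of $(v,h)$ does not depend on $v$. The radial homotopy operator on $O\times H^p$ therefore commutes with $\partial$. Hence restriction to the group $H$ preserves both the basic cohomology and $H_\dR$.

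For the group $H$, the basic complex is $\ZZ_m^H$ in degree zero. By Proposition~\ref{prop:koszul}, $H^{p,l}(H,\ZZ_m)$ is $(S^l\mfh^*\otimes\ZZ_m)^H$ for $p=l$, and is zero otherwise. This gives the stalk of $\mathcal R^2$, and shows that $\mathcal R^j=0$ for odd $j$. It also shows that the sheaves of basic forms resolve $\mathcal R^0$.

By (P1), both the basic complex and the total complex consist of fine sheaves on $|Y|$. So the former computes $H^\bullet(|Y|,\mathcal R^0)$, and there is a spectral sequence
\[
H^i(|Y|,\mathcal R^j)\Longrightarrow H^{i+j}_\dR(Y,\ZZ)
\]
whose edge map is induced by the inclusion. In total degree three only the terms $(3,0)$ and $(1,2)$ occur, and the second receives no differential. This is the exact sequence.
\end{proof}

\begin{thm}\label{thm:curving}
Let $G$ be any Lie group, $X\to Y$ a $G$-extension of a proper Lie groupoid, and $\lambda$ a flat connection on its band. The following are equivalent.
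\begin{enumerate}
\item $\lambda$ is induced by a connection which has a curving.
\item $\DD(\lambda)$ is represented by a closed basic 3-form on $M$.
\item The image of $\DD(\lambda)$ in $H^1(|Y|,\mathcal R^2)$ is zero.
\end{enumerate}
In that case the possible 3-curvatures are exactly the closed basic forms representing $\DD(\lambda)$.
\end{thm}

\begin{proof}
\fbox{2$\Leftrightarrow$3} This is Lemma~\ref{lem:leray}.

\fbox{1$\Rightarrow$2} If $B$ is a curving, then $\eta=0$. So the 3-curvature is closed and basic, and it represents $\DD(\lambda)$.

\fbox{2$\Rightarrow$1} Let $\Omega_0$ be a basic representative, and take any $(\alpha,B)$ as in Proposition~\ref{prop:DD}. Then
\[
\Omega_0=\Omega-\eta+\delta(b+a+f),
\]
with $b\in\Omega^2(M,\ZZ)$, $a\in\Omega^1(Y_1,\ZZ)$ and $f\in\Omega^0(Y_2,\ZZ)$. The component on $Y_3$ gives $\partial f=0$. By Proposition~\ref{prop:koszul}, $f=\partial g$ for some $g$. Subtracting $\delta g$ from $b+a+f$, we may assume $f=0$. The remaining components read
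\[
\partial a=0,\qquad\eta+Da-\partial b=0,\qquad\Omega+Db=\Omega_0.
\]
By Proposition~\ref{prop:DD}(2), the connection $\alpha+\phi^*a$ has the curving $B+b$, with 3-curvature $\Omega_0$.
\end{proof}

\begin{cor}
Let $Y$ be proper, and suppose that all its isotropy Lie algebras are semisimple or zero. Then a $G$-extension of $Y$ has a connection with a curving if and only if its band has a flat connection.
\end{cor}

\begin{proof}
Necessity is clear. Suppose that the band has a flat connection. By Theorem~\ref{thm:conn}, the identity component of $Y(m)$ acts trivially on $\ZZ_m$. So an equivariant map $\mathfrak y(m)\to\ZZ_m$ vanishes on $[\mathfrak y(m),\mathfrak y(m)]=\mathfrak y(m)$. Hence $\mathcal R^2=0$, and Theorem~\ref{thm:curving} applies.
\end{proof}

This contains the existence results for curvings of \cite[Proposition 6.30]{LSX}, over manifolds, and of \cite{TX}, for $S^1$-gerbes over orbifolds. Our last example shows that the obstruction in $H^1(|Y|,\mathcal R^2)$ does occur, even when $X$ is compact and the band is trivial.

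\begin{example}
Let $X$ be the quotient of $\R\times(\R/\Z)^2$ by $(\tau,a,b)\sim(\tau+1,a,b+a)$. It is a bundle of tori over $M=\R/\Z$. Forgetting $b$ makes it a central extension of the trivial circle bundle $Y$ by the circle group.

Its connections are the forms $\alpha=db+f(\tau)\,da$ with $f(\tau+1)=f(\tau)-1$. The curvature $f'(\tau)\,d\tau\wedge da$ is never identically zero. Since $\Omega^2(M)=0$, no connection has a curving.
\end{example}

\end{document}
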